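\documentclass{amsart}

\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\escpr}[1]{\langle#1\rangle}
\newcommand{\Sg}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Stable surfaces in $\hh^1$: a short proof]{A short proof of the
classification of complete stable surfaces in the Heisenberg group $\hh^1$}
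\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary and self-contained proof of the theorem of Hurtado,
Ritor\'e and Rosales that, up to congruence, the Euclidean planes and the
paraboloid $t=xy$ exhaust the complete, oriented, connected, stable $C^2$
surfaces immersed in the sub-Riemannian Heisenberg group $\hh^1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Bernstein's theorem says that the entire minimal graphs in $\rr^3$ are planes.
By the work of do Carmo and Peng \cite{dcp} and of Fischer-Colbrie and Schoen
\cite{fcs}, the same is true of all complete oriented minimal surfaces whose
second variation of area is non-negative. In the Heisenberg group $\hh^1$ the
corresponding problem has an additional feature. A surface may have
\emph{singular points}, where its tangent plane is horizontal, and at those
points the area integrand is not differentiable.

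Cheng, Hwang, Malchiodi and Yang \cite{chmy} showed that a $C^2$ minimal surface
in $\hh^1$ is ruled by horizontal segments, and they described its singular set.
Ritor\'e and Rosales \cite{rr} proved that on an area-stationary surface the
rulings are orthogonal to the singular curves, see also \cite{chy}. They deduced
that the complete examples with singular points are planes, hyperbolic
paraboloids and helicoids. In the absence of singular points, vertical planes
were characterized by stability among entire intrinsic graphs in \cite{bscv},
among entire Euclidean graphs in \cite{dgnp}, and among complete embedded
surfaces in \cite{dgnp2}. The full classification is due to Hurtado, Ritor\'e
and Rosales \cite[Thm.~6.1]{hrr}, and it is the result that we prove again in
Theorem~\ref{th:main}:

\begin{quotation}
\emph{A complete, oriented, connected, area-stationary $C^2$ surface immersed in
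$\hh^1$ is stable exactly when it is a Euclidean plane or is congruent to
$t=xy$. These surfaces are area-minimizing.}
\end{quotation}

The proof in \cite{hrr} starts from the results of \cite{chmy} and \cite{rr}.
Its core is a long computation of the second variation along Riemannian
geodesics. This is followed by the study of a stability operator and of Jacobi
fields. For the helicoids, two types of variation are glued, and a limit
produces a stability inequality with terms on the singular curves. The case
without singular points has since been extended to less regular surfaces in
\cite{gr}, \cite{nsc} and \cite{gir}, and to ruled area-minimizing intrinsic
graphs in \cite{young}. We do not address these extensions. The later
treatments of singular curves known to us, \cite{galli} and \cite{hr}, go
through stability inequalities of the type found in \cite{hrr}.

The present proof uses no connection, curvature tensor or stability operator,
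and it quotes no result on surfaces in $\hh^1$. Let $z=x+iy$ and let $\omega$ be
the contact form. The area is the integral of $|dz\wedge\omega|$. If a surface
is deformed by means of the group law, then $dz\wedge\omega$ becomes an explicit
polynomial in the deformation parameter. This is the one-line identity
\eqref{eq:key}, from which we read off every derivative of the area that we
need. Surfaces without singular points are then handled in a few lines. For the
helicoid we use a single smooth variation, which keeps the rulings horizontal
between the two singular curves. Its area element factors, and instability comes
down to the fact that
\[
\int_{-1}^1\big((1-s^2)\,u'(s)^2-2u(s)^2\big)\,ds<0
\qquad\text{for } u(s)=1-s^2.
\]

Several ingredients come from earlier work. Lemmas~\ref{lem:regular} and
\ref{lem:singular} and Proposition~\ref{prop:models} are essentially results of
\cite{chmy} and \cite{rr}. We include short proofs, which borrow the matrix $DW$
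from the first paper and the use of a second singular curve from the second. A
reader who accepts these results, as is done in \cite{hrr}, can omit
\S\ref{subsec:singular} and the proof of Proposition~\ref{prop:models}. The
quadratic polynomial $P$ appears in \cite[Lem.~4.5]{hrr} and is an integrated
form of the Codazzi-like equation of \cite{chmy2}. The form $dz\wedge\omega$ is
a complex notation for the horizontal Jacobian used in \cite{galli} and
\cite{gir}. Cutting off along the rulings is common to \cite{bscv}, \cite{dgnp}
and \cite{hrr}. Step (b) in the proof of Theorem~\ref{th:helicoid} is a special
case of the computation in \cite[Prop.~3.11]{hrr}. Deformations that keep
horizontal curves horizontal were studied for intrinsic graphs in \cite{golo},
see also \cite{young}. The minimizing property is obtained from a version of the
calibrations in \cite{bscv} and \cite{rr}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:stationary}
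contains the basic identity and the local description of area-stationary
surfaces. Stability is studied in Section~\ref{sec:nosing} when there are no
singular points, and in Section~\ref{sec:sing} when there are. The
classification is completed in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

We use the definitions of \cite{hrr}, written in complex notation.

\subsection{The Heisenberg group}
For $z,\zeta\in\cc$ define the real numbers $\escpr{z,\zeta}$ and $z\times\zeta$
by $\bar z\zeta=\escpr{z,\zeta}+i\,z\times\zeta$. The group $\hh^1$ is
$\cc\times\rr$, with product, contact form and left invariant metric
\[
(z,t)*(\zeta,w)=(z+\zeta,\,t+w+\zeta\times z),\qquad
\omega=dt+z\times dz,\qquad g=|dz|^2+\omega^2.
\]
Vectors in $\ker\omega$ are \emph{horizontal}. Note that $d\omega=2\,dx\wedge
dy$. If $\var=(z,t)$ and $(\zeta,w)$ are $C^1$ maps from a manifold into
$\hh^1$, then differentiating their product gives
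\begin{equation}
\label{eq:product}
\big(\var*(\zeta,w)\big)^*\omega
=\var^*\omega+dw+2\,\zeta\times dz+\zeta\times d\zeta.
\end{equation}
Two surfaces are \emph{congruent} if they differ by an isometry of $g$ that
preserves $\ker\omega$, such as a left translation or a rotation about the
$t$-axis.

\subsection{Surfaces}
\label{subsec:surfaces}
Throughout, $\Sg$ is an oriented, connected, immersed $C^2$ surface without
boundary, complete for the metric induced by $g$. Neighborhoods are taken in the
abstract surface, and we still write $z$ and $\omega$ for their pullbacks to
$\Sg$. The \emph{singular set} $\Sg_0$ is the zero set of $\omega$ on $\Sg$. The
other points are \emph{regular}.

Recall that a local isometry from a complete surface to a connected one is a
covering map. Hence, if $\Sg$ lies in a plane, it is the whole plane. Likewise,
if the inclusion of a complete embedded surface $M\subset\hh^1$ lifts to a $C^1$
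map $M\to\Sg$, then the lift is an injective covering, so that $\Sg=M$.

\subsection{Area and stability}
Let $N_h$ be the horizontal part of the unit normal of a $C^1$ surface. The
\emph{area} is the integral of $|N_h|$ against the Riemannian area element.
Since $dx$, $dy$, $\omega$ is an orthonormal coframe, this is
\[
A=\int|dz\wedge\omega|.
\]
A \emph{variation} of $\Sg$ is a family of immersions $\var_r:\Sg\to\hh^1$, of
class $C^1$ in $(r,p)$, which agrees with the given immersion for $r=0$ and
outside a compact set. Let $A(r)$ be the area of $\var_r$ over that set. The
surface is \emph{area-stationary} if $A'(0)=0$, and \emph{stable} if in addition
$A''(0)\geq0$, for all variations for which these derivatives exist. It is
\emph{area-minimizing} if $A(M)\leq A(M')$ whenever $M\subset\Sg$ is a compact
region and $M'$ is a compact $C^1$ surface with $\ptl M'=\ptl M$. This implies
stability. The dilations $(z,t)\mapsto(cz,c^2t)$, $c>0$, multiply all areas by
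$c^3$, so they preserve stability.

\section{Variations of the area. Area-stationary surfaces}
\label{sec:stationary}

In this section we compute the area element of a variation, and we use it to
describe area-stationary surfaces near their regular and singular points.

\subsection{The area element of a variation}
Let $v=e^{i\theta}$ be a $C^1$ function of modulus one on an open subset of
$\Sg$. The form $d\theta$ is well defined, and we put
\[
\alpha=\escpr{v,dz},\qquad\beta=v\times dz,\qquad\text{so that}\quad
\bar v\,dz=\alpha+i\beta.
\]
Given real functions $f,w\in C^1_0(\Sg)$, with $f$ supported in the domain of
$v$, the maps
\begin{equation}
\label{eq:variation}
\var_r(p)=p*\big(irf(p)\,v(p),\,rw(p)\big)
\end{equation}
form a variation for small $r$. We shall use no other variations.

\begin{lemma}
On the domain of $v$ we have
\begin{equation}
\label{eq:key}
\bar v\,\var_r^*(dz\wedge\omega)=
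\big(\alpha-rf\,d\theta+i(\beta+r\,df)\big)\wedge
\big(\omega+r(dw-2f\alpha)+r^2f^2\,d\theta\big).
\end{equation}
\end{lemma}

\begin{proof}
The first factor is $\bar v\,d(z+irfv)$. The second one is $\var_r^*\omega$, by
\eqref{eq:product}.
\end{proof}

Thus $A(r)$ is the integral of the modulus of a polynomial $\Phi(r)$ whose
coefficients are continuous on the surface. If $\Phi(0)$ is real and nonzero,
then at $r=0$
\begin{equation}
\label{eq:modulus}
|\Phi|'=\sgn(\Phi)\re\Phi',\qquad
|\Phi|''=\sgn(\Phi)\re\Phi''+\frac{(\im\Phi')^2}{|\Phi|}.
\end{equation}
On compact sets where $\Phi(0)\neq0$ we may differentiate under the integral
sign.

We shall evaluate \eqref{eq:key} in ruled coordinates. Let $\Ga(\eps)$ be a
$C^1$ curve in $\hh^1$, let $\ga=z\circ\Ga$, and let $v(\eps)=e^{i\theta(\eps)}$
be $C^1$. Dots denote derivatives in $\eps$. By \eqref{eq:product}, the
pullbacks of our forms under
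\begin{equation}
\label{eq:F}
F(\eps,s)=\Ga(\eps)*(s\,v(\eps),0)
\end{equation}
are
\begin{equation}
\label{eq:ruled}
\begin{gathered}
\omega=P\,d\eps,\qquad\alpha=ds+\escpr{v,\dot\ga}\,d\eps,\qquad
\beta=\tfrac12P_s\,d\eps,\\
\text{where}\quad
P(\eps,s)=\omega(\dot\Ga)+2\,(v\times\dot\ga)\,s+\dot\theta\,s^2.
\end{gathered}
\end{equation}

\subsection{The regular set}
For the rest of this section $\Sg$ is area-stationary. On $\Sg-\Sg_0$ let $Z$ be
a unit horizontal tangent field and take $v=dz(Z)$. We fix the sign of $Z$ by
requiring $\alpha\wedge\omega$ to be positively oriented. Both $Z$ and $v$ are
$C^1$. Since $\beta(Z)=0$, there is a continuous function $\mu$ with
\begin{equation}
\label{eq:mu}
\beta=\mu\,\omega,\qquad dx\wedge dy=\alpha\wedge\beta=\mu\,\alpha\wedge\omega.
\end{equation}
At $r=0$ the form \eqref{eq:key} equals $\alpha\wedge\omega$, so
\eqref{eq:modulus} gives
\begin{equation}
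\label{eq:first}
0=A'(0)=\int_{\Sg-\Sg_0}\big(\alpha\wedge dw-f\,d\theta\wedge\omega\big).
\end{equation}
Here $f$ is supported in $\Sg-\Sg_0$. By dominated convergence, the support of
$w$ may meet $\Sg_0$ in a set of measure zero. Taking $w=0$ we get
$d\theta\wedge\omega=0$, that is,
\[
d\theta=\kappa\,\omega
\]
for a continuous function $\kappa$. Hence $v$ is constant along the integral
curves of $Z$, which are called \emph{characteristic curves}. Being horizontal,
they are the segments $s\mapsto q*(s\,v(q),0)$.

\begin{lemma}
\label{lem:regular}
Let $q$ be a regular point, let $P_q(s)=1+2\mu(q)\,s+\kappa(q)\,s^2$, and let
$c:J\to\Sg-\Sg_0$ be the maximal characteristic curve with $c(0)=q$.
\begin{itemize}
\item[(i)] Every compact piece of $c$ lies in a $C^1$ chart of the form
\eqref{eq:F}, with $F_s=Z$, $F(0,s)=c(s)$ and $P(0,s)=P_q(s)$. Moreover,
$\mu\circ c=P_q'/(2P_q)$.
\item[(ii)] $J$ is the component of $\{P_q>0\}$ that contains $0$. At a finite
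end of $J$ the curve $c$ converges to a singular point.
\end{itemize}
\end{lemma}

\begin{proof}
Take a $C^1$ curve $\Ga$ in $\Sg-\Sg_0$ with $\Ga(0)=q$ and $\omega(\dot\Ga)=1$.
It is transverse to $Z$, so moving it by the flow of $Z$ gives a $C^1$ local
diffeomorphism of the form \eqref{eq:F}, defined near $\{0\}\times J$. This map
is injective on $\{0\}\times J$, hence on a neighborhood of each compact piece
of it. The rest of (i) follows from \eqref{eq:ruled}. As $\omega\neq0$ along
$c$, we also get $P_q>0$ on $J$.

At a finite end of $J$ the curve converges by completeness, and the limit is
singular by maximality. As we approach it, $\alpha\wedge\omega$ tends to zero
and $dx\wedge dy$ does not. Thus $|\mu|\to\infty$ by \eqref{eq:mu}, and the end
is a root of $P_q$.
\end{proof}

\subsection{The singular set}
\label{subsec:singular}
The polynomial $P_q$ also determines the shape of $\Sg$ near a singular point.

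\begin{lemma}
\label{lem:singular}
Let $p\in\Sg_0$.
\begin{itemize}
\item[(i)] If $p$ is isolated in $\Sg_0$, then $\Sg$ is a Euclidean plane.
\item[(ii)] Otherwise, near $p$, the set $\Sg_0$ is a $C^1$ curve, and $\rr Z$
extends to a $C^1$ line field whose leaves are horizontal segments orthogonal to
$\Sg_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Translate $p$ to the origin, and use $z$ to identify a neighborhood $B$ of $p$
with a disc. There $\omega=W\times dz$ for a $C^1$ map $W:B\to\cc$, whose zeros
are the singular points. From $d\omega=2\,dx\wedge dy$ we see that $DW$ has
trace $2$. By \eqref{eq:mu}, on $B-\Sg_0$ we have $v=\mu W$, and $\mu$ has
constant sign.

Let $q$ be a regular point close to $p$ and put $s_q=-1/\mu(q)$, so that
$|s_q|=|W(q)|$ is small. We claim that the characteristic curve from $q$ reaches
a singular point within distance $|s_q|$. If not, it is defined up to $s_q$ and
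stays in $B$. Then, with $\mu$ and $\kappa$ evaluated at $q$,
\[
P_q(s_q)=\kappa/\mu^2-1>0,\qquad P_q'(s_q)=-2\mu\,(\kappa/\mu^2-1).
\]
By Lemma~\ref{lem:regular} (i) the function $\mu$ changes sign along the curve,
a contradiction. This proves the claim. In particular $P_q$ has a real root, so
$\kappa\leq\mu^2$ at $q$. Differentiating $W=(2P_q/P_q')\,v$ along the curve, we
find that at all regular points near $p$
\begin{equation}
\label{eq:eigen}
DW(v)=\lambda v,\qquad\lambda=2-\kappa/\mu^2\geq1.
\end{equation}

(i) By the claim, every point near $p$ is joined to $p$ by a horizontal segment.
So $\Sg$ coincides near $p$ with the plane $t=0$. There $W=z$, hence $\lambda=1$
and $P_q$ has a double root. By Lemma~\ref{lem:regular} (ii) the radial
characteristic curves are complete half-lines. Following them we lift the whole
plane to $\Sg$, and \S\ref{subsec:surfaces} shows that $\Sg$ is this plane.

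(ii) Now $DW(p)$ is not invertible, so its eigenvalues are $0$ and $2$. After
shrinking $B$, the matrix $DW$ has one eigenvalue less than $1$ and one greater
than $1$. The latter has a continuous unit eigenvector $\eta$, and we may assume
$\escpr{\eta,\eta(p)}>0$. By \eqref{eq:eigen}, $W$ is a real multiple of $\eta$
throughout $B$. Hence $h=\escpr{W,\eta(p)}$ has the same zeros as $W$, and
$dh(\eta)=\escpr{DW(\eta),\eta(p)}>0$. Therefore $C=\Sg_0\cap B$ is a $C^1$
curve, and $v=\pm\sgn(h)\,\eta$ on $B-C$, with a fixed sign.

By Peano's theorem, an integral curve of $\eta$ passes through each point of
$B$. It meets $C$ at most once, since $h$ increases along it. It is $C^1$ and
straight away from $C$, so it is a segment on which $\eta$ is constant. Choose
$q\neq p$ on the segment through $p$, and $\Ga$ through $q$ as in
Lemma~\ref{lem:regular}. Then $\eta(\ga(\eps)+s\,v(\eps))=\pm v(\eps)$. The
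point $p$ corresponds to a root of $P_q$, which is simple because
$\lambda(q)>1$. By \eqref{eq:ruled}, the $C^1$ map
$(s,\eps)\mapsto\ga(\eps)+s\,v(\eps)$ has Jacobian $P_s/2\neq0$ there. Thus
$\eta$ is $C^1$ near $p$.

Finally, let $\alpha_0=\escpr{\eta,dz}$. By \eqref{eq:first},
$\int\sgn(h)\,\alpha_0\wedge dw=0$ for all $w$ supported near $p$. Functions $w$
supported away from $C$ give $d\alpha_0=0$. For general $w$, Stokes' theorem on
the two sides of $C$ then gives $2\int_Cw\,\alpha_0=0$. So $\alpha_0$ vanishes
on the tangent lines of $C$, which is the orthogonality.
\end{proof}

\section{Complete stable surfaces without singular points}
\label{sec:nosing}

Here a horizontal variation near one characteristic line is enough. In this
section and the next, $\chi\in C^\infty_0(\rr)$ is a fixed function equal to $1$
on $[-1,1]$.

\begin{theorem}
\label{th:nosing}
If $\Sg$ is stable and $\Sg_0=\emptyset$, then $\Sg$ is a vertical plane.
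\end{theorem}

\begin{proof}
Let $q\in\Sg$. By Lemma~\ref{lem:regular} (ii), $P_q>0$ on $\rr$. So either
$\kappa(q)>0$ or $\kappa(q)=\mu(q)=0$.

Suppose that $\kappa(q)>0$. Take $w=0$, and $f$ supported in a chart given by
Lemma~\ref{lem:regular} (i). By \eqref{eq:ruled}, the form \eqref{eq:key} is
\[
\Big(P-r^2\dot\theta f^2+i\big(r\,(Pf)_s+O(r^2)\big)\Big)\,ds\wedge d\eps,
\]
and \eqref{eq:modulus} yields
\[
A''(0)=\iint\Big(\frac{\big((Pf)_s\big)^2}{P}-2\dot\theta f^2\Big)\,ds\,d\eps.
\]
For $f=\phi(\eps)\,\chi(s/L)/P_q(s)$ this equals
$\int\phi(\eps)^2I_L(\eps)\,d\eps$, where $I_L$ is continuous near $0$, does not
depend on $\phi$, and satisfies
\[
I_L(0)=\frac1{L^2}\int_\rr\frac{\chi'(s/L)^2}{P_q(s)}\,ds
-2\kappa(q)\int_\rr\frac{\chi(s/L)^2}{P_q(s)^2}\,ds.
\]
As $L\to\infty$ the first term is $O(1/L)$, while the last integral tends to
$\int_\rr P_q^{-2}>0$. Fix $L$ with $I_L(0)<0$, and then a smooth
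$\phi\not\equiv0$ supported close enough to $0$. We get $A''(0)<0$, contrary to
stability.

Hence $\kappa=\mu=0$ on $\Sg$. Then $v$ is constant and $d(v\times z)=\beta=0$.
So $\Sg$ lies in a vertical plane, and it is the whole plane by
\S\ref{subsec:surfaces}.
\end{proof}

\section{Complete stable surfaces with singular points}
\label{sec:sing}

We first recover the list of \cite[Thm.~6.15]{rr}, and then we discard from it
the helicoid
\[
\h=\{(s\,e^{i\eps},-\eps):(\eps,s)\in\rr^2\}.
\]

\begin{proposition}
\label{prop:models}
If $\Sg$ is area-stationary and $\Sg_0\neq\emptyset$, then $\Sg$ is a Euclidean
plane, or it is congruent to $t=xy$ or to a dilation of $\h$.
\end{proposition}

\begin{proof}
Assume that $\Sg$ is not a plane. By Lemma~\ref{lem:singular}, the closed set
$\Sg_0$ is a one-dimensional $C^1$ submanifold, and $\rr Z$ extends to a $C^1$
line field on $\Sg$ orthogonal to $\Sg_0$. By completeness its leaves are entire
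horizontal lines, and a component of $\Sg_0$ has a unit speed parameterization
$\Ga:\rr\to\Sg_0$, possibly periodic. The curve $\Ga$ is horizontal, and the
leaf through $\Ga(\eps)$ has direction $v(\eps)=-i\dot\ga(\eps)$. This function
is $C^1$ because the line field is. Following the leaves we obtain a $C^1$ local
diffeomorphism $F:\rr^2\to\Sg$ of the form \eqref{eq:F}, for which
\eqref{eq:ruled} reads
\[
P=2s+\dot\theta\,s^2,\qquad\alpha=ds.
\]
By orthogonality, $s$ is locally constant on the $C^1$ submanifold
$F^{-1}(\Sg_0)=\{P=0\}$. This set contains the graph $s=-2/\dot\theta(\eps)$
over $\{\dot\theta\neq0\}$. So the continuous function $\dot\theta$ is locally
constant where it is nonzero, and therefore it is a constant $a$.

After a rotation, $v=e^{ia\eps}$. After a left translation, $\Ga(0)=(0,0)$ if
$a=0$, and $\Ga(0)=(1/a,0)$ if $a\neq0$. Integrating $\dot\ga=iv$ and
$\omega(\dot\Ga)=0$ we get, respectively,
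\[
F(\eps,s)=(s+i\eps,\,s\eps),\qquad
F(\eps,s)=\big((s+1/a)\,e^{ia\eps},\,-\eps/a\big).
\]
These are proper embeddings, onto $t=xy$ and onto a dilation of $\h$. We
conclude by \S\ref{subsec:surfaces}.
\end{proof}

The singular curves of $\h$ are the helices $s=\pm1$, and the rulings between
them project onto diameters of the unit disc. We shall decrease the area by
pushing these rulings sideways while keeping them horizontal. This makes the two
helices slide vertically in opposite directions. The outer parts of $\h$ slide
with them, which costs nothing until the motion is cut off far away.

\begin{theorem}
\label{th:helicoid}
The helicoid $\h$ is not stable.
\end{theorem}

\begin{proof}
We use \eqref{eq:F} with $\Ga(\eps)=(0,-\eps)$ and $v=e^{i\eps}$. On all of $\h$
we have
\[
P=s^2-1,\qquad\alpha=ds,\qquad\beta=s\,d\eps,\qquad d\theta=d\eps.
\]
The quadratic form
\[
Q(u)=\int_{-1}^1\big((1-s^2)\,u'^2-2u^2\big)\,ds
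\]
takes the value $\frac{16}{15}-\frac{32}{15}<0$ at $1-s^2$. Approximating this
function in $H^1_0(-1,1)$, we find $\delta\in(0,1)$ and an even
$u\in C^\infty_0(-1+\delta,1-\delta)$ with $Q(u)<0$. Let $G(s)=2\int_0^su$ and
$m=G(1)$, so that $G(s)=\pm m$ for $\pm s\geq1-\delta$. For $L\geq2$ consider
the smooth variation \eqref{eq:variation} with
\[
f=\phi(\eps)\,u(s),\qquad w=\phi(\eps)\,G(s)\,\chi(s/L),\qquad
\phi(\eps)=\chi(\eps/L).
\]
We compute the contributions of three fixed regions to $A''(0)$. Norms are those
of $L^2(\rr)$.

(a) On $|s|\leq1-\delta$ we have $w_s=2f$, so \eqref{eq:key} is
\[
(1+irf_s)\,(P+rw_\eps+r^2f^2)\,ds\wedge d\eps.
\]
Since $P<0$, by \eqref{eq:modulus} the contribution is
$\iint(|P|f_s^2-2f^2)\,ds\,d\eps=L\,\|\chi\|^2\,Q(u)$.

(b) On $|s\mp1|\leq\delta$ we have $f=0$ and $w=\pm m\phi$, so \eqref{eq:key} is
$(s^2-1\pm rm\dot\phi)\,ds\wedge d\eps$. The area is the integral in $\eps$ of
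$K(\pm rm\dot\phi)$, where
\[
K(\tau)=\int_{1-\delta}^{1+\delta}|s^2-1+\tau|\,ds.
\]
For small $\tau$ we have
$K'(\tau)=\int_{1-\delta}^{1+\delta}\sgn(s^2-1+\tau)\,ds=2-2\sqrt{1-\tau}$. So
$K$ is smooth near $0$ and $K''(0)=1$. The two strips together contribute
$2m^2\|\chi'\|^2/L$.

(c) On $|s|\geq1+\delta$ we have $f=0$, so \eqref{eq:key} is
$(P+rw_\eps-irs\,w_s)\,ds\wedge d\eps$. Here $w_s$ vanishes unless $|s|\geq2$,
where $s^2/P\leq4/3$. By \eqref{eq:modulus} the contribution is
\[
\iint\frac{s^2w_s^2}{P}\,ds\,d\eps\leq\frac43\,m^2\,\|\chi\|^2\,\|\chi'\|^2.
\]

Altogether $A''(0)=L\,\|\chi\|^2\,Q(u)+O(1)$, which is negative for large $L$.
\end{proof}

\section{Main result}
\label{sec:main}

It remains to collect the previous results and to check that the surviving
surfaces minimize area.

\begin{theorem}
\label{th:main}
A complete, oriented, connected, area-stationary $C^2$ surface $\Sg$ immersed in
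$\hh^1$ is stable if and only if it is a Euclidean plane or is congruent to the
hyperbolic paraboloid $t=xy$. In that case it is area-minimizing.
\end{theorem}

\begin{proof}
Let $\Sg$ be stable. If $\Sg_0=\emptyset$, it is a plane by
Theorem~\ref{th:nosing}. If $\Sg_0\neq\emptyset$, it is a plane or is congruent
to $t=xy$, by Proposition~\ref{prop:models}, Theorem~\ref{th:helicoid} and the
invariance of stability under dilations.

For the converse, note that every plane is congruent to $y=0$ or to $t=0$. So it
suffices to show that $y=0$, $t=xy$ and $t=0$ are area-minimizing. We define a
continuous map $\pi:\hh^1\to\rr^2$ and a $2$-form $\sigma$ on $\rr^2$. For the
first two surfaces let
\[
\pi(x,y,t)=(x,\,t+xy),\qquad\sigma=\text{the standard area form},\qquad
\text{so that}\quad\pi^*\sigma=dx\wedge\omega.
\]
For the third one write $z=\rho e^{i\vartheta}$, so that
$\omega=dt+\rho^2d\vartheta$. Put $\pi(0,t)=0$ and, for $z\neq0$,
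\[
\pi(z,t)=z\,e^{it/\rho^2},\qquad\sigma=\rho^2\,d\rho\wedge d\vartheta,\qquad
\text{so that}\quad\pi^*\sigma=d\rho\wedge\omega.
\]
Away from $\pi^{-1}(0)$ the map $\pi$ is smooth, and $\pi^*\sigma$ is the real
part of $dz\wedge\omega$ or of $e^{-i\vartheta}dz\wedge\omega$. Hence
$|\pi^*\sigma|\leq|dz\wedge\omega|$ on every surface. Equality holds on $\Sg$,
where the imaginary part, $dy\wedge\omega$ or $\rho\,d\vartheta\wedge\omega$,
vanishes. Moreover, $\pi$ is an injective local diffeomorphism on
$\Sg-\pi^{-1}(0)$, which is $\Sg$ minus a point or a line.

Let $M\subset\Sg$ be a compact region and $M'$ a compact $C^1$ surface with
$\ptl M'=\ptl M$. Recall that a continuous map from a compact surface to the
circle has degree zero modulo $2$ on the boundary. Take $b\in\pi(M)$ outside the
null set $\pi(\ptl M)\cup\{0\}$. Removing from $M$ a small disc around the only
preimage of $b$, we see that $(\pi-b)/|\pi-b|$ has odd degree on $\ptl M$. So
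this map does not extend to $M'$, which forces $b\in\pi(M')$. By the area
formula,
\[
A(M)=\int_{\pi(M)}|\sigma|\leq\int_{\pi(M')}|\sigma|
\leq\int_{M'-\pi^{-1}(0)}|\pi^*\sigma|\leq A(M').\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bscv}
V.~Barone~Adesi, F.~Serra~Cassano, and D.~Vittone, \emph{The Bernstein problem
for intrinsic graphs in Heisenberg groups and calibrations}, Calc. Var. Partial
Differential Equations \textbf{30} (2007), 17--49.

\bibitem{chmy}
J.-H. Cheng, J.-F. Hwang, A.~Malchiodi, and P.~Yang, \emph{Minimal surfaces in
pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4}
(2005), 129--177.

\bibitem{chmy2}
J.-H. Cheng, J.-F. Hwang, A.~Malchiodi, and P.~Yang, \emph{A Codazzi-like
equation and the singular set for $C^1$ smooth surfaces in the Heisenberg
group}, J. Reine Angew. Math. \textbf{671} (2012), 131--198.

\bibitem{chy}
J.-H. Cheng, J.-F. Hwang, and P.~Yang, \emph{Existence and uniqueness for
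$p$-area minimizers in the Heisenberg group}, Math. Ann. \textbf{337} (2007),
253--293.

\bibitem{dgnp}
D.~Danielli, N.~Garofalo, D.-M. Nhieu, and S.~D. Pauls, \emph{Instability of
graphical strips and a positive answer to the Bernstein problem in the
Heisenberg group $\hh^1$}, J. Differential Geom. \textbf{81} (2009), 251--295.

\bibitem{dgnp2}
D.~Danielli, N.~Garofalo, D.-M. Nhieu, and S.~D. Pauls, \emph{The Bernstein
problem for embedded surfaces in the Heisenberg group $\hh^1$}, Indiana Univ.
Math. J. \textbf{59} (2010), 563--594.

\bibitem{dcp}
M.~do~Carmo and C.~K. Peng, \emph{Stable complete minimal surfaces in $\rr^3$
are planes}, Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 903--906.

\bibitem{fcs}
D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable minimal
surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl.
Math. \textbf{33} (1980), 199--211.

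\bibitem{galli}
M.~Galli, \emph{First and second variation formulae for the sub-Riemannian area
in three-dimensional pseudo-hermitian manifolds}, arXiv:1109.6213.

\bibitem{gr}
M.~Galli and M.~Ritor\'e, \emph{Area-stationary and stable surfaces of class
$C^1$ in the sub-Riemannian Heisenberg group $\hh^1$}, Adv. Math. \textbf{285}
(2015), 737--765.

\bibitem{gir}
G.~Giovannardi and M.~Ritor\'e, \emph{The Bernstein problem for
$(X,Y)$-Lipschitz surfaces in three-dimensional sub-Finsler Heisenberg groups},
arXiv:2105.02179.

\bibitem{golo}
S.~Golo, \emph{Some remarks on contact variations in the first Heisenberg
group}, arXiv:1611.07358.

\bibitem{hrr}
A.~Hurtado, M.~Ritor\'e, and C.~Rosales, \emph{The classification of complete
stable area-stationary surfaces in the Heisenberg group $\hh^1$}, Adv. Math.
\textbf{224} (2010), 561--600.

\bibitem{hr}
A.~Hurtado and C.~Rosales, \emph{An instability criterion for volume-preserving
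area-stationary surfaces with singular curves in sub-Riemannian $3$-space
forms}, arXiv:2002.12057.

\bibitem{nsc}
S.~Nicolussi and F.~Serra~Cassano, \emph{The Bernstein problem for Lipschitz
intrinsic graphs in the Heisenberg group}, arXiv:1809.04586.

\bibitem{rr}
M.~Ritor\'e and C.~Rosales, \emph{Area-stationary surfaces in the Heisenberg
group $\hh^1$}, Adv. Math. \textbf{219} (2008), 633--671.

\bibitem{young}
R.~Young, \emph{Area-minimizing ruled graphs and the Bernstein problem in the
Heisenberg group}, arXiv:2105.08890.

\end{thebibliography}

\end{document}
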